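\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A sharp instability criterion for solitary waves of regularized Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A solitary wave of the regularized Boussinesq equation is known to be linearly unstable when its momentum decreases with its speed. We prove that for convex nonlinear terms this condition is also necessary, at every amplitude, and that the growing mode is unique. In particular, all solitary waves of the classical equation are spectrally stable, which was known for small waves. We also obtain exponential decay of the linearized flow in weighted norms. Without convexity the criterion fails: we exhibit oscillatory instability of waves with increasing momentum. Since the waves are energy saddles of infinite index, the Hamiltonian index theorems do not apply. The proof uses Riccati comparison on a half line and a continuation in the endpoint of the half line.
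\end{abstract}

\section{Introduction}

We study growing modes of solitary waves of the regularized Boussinesq (RBou) equation
\begin{equation}
\partial_t^2u-\partial_x^2u-\partial_x^2f(u)+\partial_t^2\mathcal Mu=0,\qquad \mathcal M=-\partial_x^2, \label{RBou}
\end{equation}
also called the improved Boussinesq equation. The classical case is $f(u)=u^2$. Our standing assumption is that $f\in C^1[0,\infty)\cap C^2(0,\infty)$, $f(0)=0$, and $f'(u)=O(u^\sigma)$ as $u\to0$ for some $\sigma>0$.

By a solitary wave we mean a solution $u_c(x-ct)$ with $c>1$, $u_c>0$ and $u_c(\pm\infty)=0$. Negative speeds are obtained by reflection. The profile solves
\begin{equation}
u_c-u_c''=\frac{u_c+f(u_c)}{c^2}. \label{profile}
\end{equation}
After a translation $u_c$ is even, $u_c'>0$ for $x<0$, and $u_c''(0)<0$. It decays at the exponential rate $\kappa=\sqrt{1-c^{-2}}$. By Sturm's theorem, the operator
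\[
\mathcal L_0=-\partial_x^2+1-V,\qquad V=\frac{1+f'(u_c)}{c^2},
\]
has $n^-(\mathcal L_0)=1$ negative eigenvalue, and its kernel is spanned by $u_c'$. So $u_c$ lies on a $C^1$ branch of even waves in $H^2$, with momentum
\[
P(c)=c\int_{\mathbf R}\left(u_c^2+u_c'^2\right)dx .
\]
A growing mode is a solution $e^{\lambda t}u(x)$ of the linearized equation in the traveling frame, with $\re\lambda>0$ and $0\ne u\in H^2(\mathbf R)$. Thus
\begin{equation}
(\lambda-c\partial_x)^2(1-\partial_x^2)u=\partial_x^2\big((1+f'(u_c))u\big). \label{spectral}
\end{equation}
The mode is purely growing if $\lambda$ is real, and oscillatory otherwise. The wave is spectrally stable if it has no growing mode.

The main theorem of Lin \cite{Lin} concerns KDV, BBM and RBou type equations with a general Fourier multiplier $\mathcal M$. It gives a purely growing mode when $\ker\mathcal L_0$ is spanned by $u_c'$ and $(-1)^{n^-(\mathcal L_0)}dP/dc>0$. For (\ref{RBou}) this is the sufficient condition $dP/dc<0$ of Pego and Weinstein \cite{PW92}. Our main result determines all growing modes of (\ref{RBou}).

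\begin{theorem}\label{thm-main}
Let $f$ be convex and let $u_c$ be any solitary wave of (\ref{RBou}).

(i) If $dP/dc\geq0$, then $u_c$ is spectrally stable.

(ii) If $dP/dc<0$, then there is exactly one growing mode up to a constant factor, and it is purely growing.
\end{theorem}

\begin{corollary}\label{cor-power}
Let $f(u)=u^p$ with $p>1$. Then $u_c$ has a growing mode if and only if
\[
c^2<\frac{3(p-1)}{2(p+1)} .
\]
In particular, for $1<p\le5$ the waves of all speeds $c>1$ are spectrally stable.
\end{corollary}

The proof also controls the linearized flow, which we write as
\begin{equation}
\partial_tu=c\partial_xu+\partial_xv,\qquad
\partial_tv=c\partial_xv+(1-\partial_x^2)^{-1}\partial_x\big((1+f'(u_c))u\big). \label{linear}
\end{equation}

\begin{theorem}\label{thm-decay}
Let $f$ be convex and $0<\eta<\sqrt{1-1/c}$. Consider (\ref{linear}) in the space with norm $\|(u,v)\|=\|e^{\eta x}u\|_{L^2}+\|e^{\eta x}v\|_{H^1}$. Its generator has no nonzero imaginary eigenvalue, and the unstable eigenvalue, if there is one, is algebraically simple. If $dP/dc>0$, there is a bounded projection $\Pi$ onto the span of $\partial_x(u_c,-cu_c)$ and $\partial_c(u_c,-cu_c)$, commuting with the flow, such that for some $C,\delta>0$
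\[
\|(1-\Pi)(u,v)(t)\|\le Ce^{-\delta t}\|(u,v)(0)\|,\qquad t\ge0 .
\]
\end{theorem}

One would like to have Theorem \ref{thm-main} with no convexity assumption, as for the KDV and BBM equations. This is false.

\begin{theorem}\label{thm-example}
Let $f(u)=u^3-u^5/16$ for $0\le u\le4$. For every $c<2$ close enough to $2$, the wave $u_c$ has an oscillatory growing mode. Moreover, $dP/dc>0$ for a sequence of such speeds tending to $2$.
\end{theorem}

These waves satisfy $u_c<4$. So $f$ can be continued to meet the condition $f(u)/u\to\infty$ of \cite{Lin}.

We now compare these results with earlier work. For KDV and BBM type equations, the second variation of the energy-momentum functional has finite Morse index. When the index is one, the sign of $dP/dc$ decides stability (see \cite{BSS} for the KDV case). In general, the number of growing modes is bounded by the index theorems of Kapitula and Stefanov \cite{KS} and of Lin and Zeng \cite{LZ}. For (\ref{RBou}), Smereka \cite{Smereka} observed that the Morse index is infinite, and he gave numerical evidence that the momentum still decides stability. Pego and Weinstein \cite{PW97} proved spectral and convective linear stability of small waves of the classical equation by comparison with KDV. Lin \cite[Theorem 2 and Section 5(d)]{Lin} reduced the spectral stability of large waves to the absence of oscillatory modes, and left that question open. The state of the problem is also described by Maul\'en and Mu\~noz \cite{MM}. Theorem \ref{thm-main} answers Lin's question for convex $f$, including the borderline case $dP/dc=0$. We know of no earlier stability result for (\ref{RBou}) outside the small amplitude regime. Our theorems are linear, and they do not cover the nonlocal operators $\mathcal M$ allowed in \cite{Lin}.

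The main step of the proof is to show that the Evans function has no imaginary zeros other than the origin. For KDV, a conservation law reduces this to the absence of embedded eigenvalues \cite{PW94}, which follows from Martel's virial identity \cite{Martel}. The good Boussinesq equation was recently treated by a similar reduction \cite{BCDM}. For (\ref{RBou}) the reduction fails, because the wave sheds two kinds of radiation whose fluxes have opposite signs and can cancel. We work instead on the half line ahead of the crest, where convexity makes $V$ monotone. Following the idea of \cite{Martel}, we consider the antiderivative $w$ of the perturbation. We show that $|w|$ is strictly monotone on this half line, by comparing two Riccati equations with the one for $u_c''/u_c'$. The inequalities so obtained hold at every point of the half line. This lets us count the growing modes by moving its endpoint from infinity to the crest.

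Section 2 sets up the Evans functions and treats small and large $\lambda$. Section 3 excludes imaginary zeros. Theorems \ref{thm-main} and \ref{thm-decay} are proved in Section 4, and Theorem \ref{thm-example} in Section 5. Section 6 discusses what remains open.

\section{A family of Evans functions}

From now on we replace $x$ by $-x$ and rescale time, so that $\lambda$ in (\ref{spectral}) becomes $c\lambda$. With $(R,Z)=(u,-v/c)$, the generator of (\ref{linear}) becomes
\[
\mathcal A(R,Z)=\big(Z'-R',\ (1-\partial_x^2)^{-1}(VR)'-Z'\big)
\quad\text{on }\mathcal X=e^{\eta x}(L^2\times H^1).
\]
We fix $0<\eta<\sqrt{1-1/c}$ and put
\[
\beta=\eta\left(1-\frac1{c(1-\eta^2)}\right)>0,\qquad \phi=u_c',\qquad F=u_c-u_c'' .
\]
Note that $\eta<\kappa$, $F'=V\phi$ and $\phi''=(1-V)\phi$, and that $V-c^{-2}$ decays exponentially.

The operator $\partial_x$ is invertible on $e^{\eta x}L^2$. Setting $\chi=\int_{-\infty}^xZ$ and $Y=\chi-Z'$, we see that the eigenfunctions of $\mathcal A$ correspond to the solutions $X=(\chi,Z,Y,R)\in e^{\eta x}L^2$ of
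\begin{equation}
\chi'=Z,\quad Z'=S,\quad Y'+\lambda Y=VR,\quad R'+\lambda R=S,\qquad\text{where }S=\chi-Y. \label{system}
\end{equation}
For $\re\lambda>0$, the growing modes correspond to the solutions of (\ref{system}) in $L^2$. Indeed, given a mode $R$, one takes $Y=(\lambda+\partial_x)^{-1}(VR)$ and $\chi=(1-\partial_x^2)^{-1}Y$; the converse follows by elimination.

Convexity of $f$ is not used in Sections 2.1 and 2.2.

\subsection{Definition and basic properties}

The construction follows the usual lines (\cite{AGJ}, \cite{PW92}, \cite{PW97}). For $V=c^{-2}$, the exponents of (\ref{system}) are the roots of
\[
(\nu+\lambda)^2(1-\nu^2)=c^{-2}\nu^2 .
\]
Suppose that a root has real part $r\in(0,1)$. Write $\nu=\sin(\vartheta+i\varsigma)$ with $0<\vartheta<\pi/2$. Then $\sin\vartheta\le r$ and $\lambda=-\nu\pm c^{-1}\tan(\vartheta+i\varsigma)$. Since $0<\re\tan(\vartheta+i\varsigma)\le\tan\vartheta$, we get
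\[
\re\lambda\le-r\left(1-\frac1{c\sqrt{1-r^2}}\right).
\]
So for $\re\lambda>-\beta$ no root has real part $\eta$. As $\lambda\to+\infty$, two roots tend to $\pm1$ and two are $-\lambda+O(1)$. Hence for $\re\lambda>-\beta$ there is exactly one root $\nu=\nu(\lambda)$ with real part greater than $\eta$. The same inequality shows that $\re\nu\ge\kappa$ when $\re\lambda\ge0$. When $\re\lambda>0$ no root is imaginary, so the other three roots have negative real parts.

Since $\nu$ is simple and has the largest real part, the Volterra equation from $-\infty$ gives a solution of (\ref{system}) with
\begin{equation}
e^{-\nu x}X(x,\lambda)\to\Big(1,\ \nu,\ 1-\nu^2,\ \frac{\nu^2}{\nu+\lambda}\Big)\quad\text{as }x\to-\infty, \label{jost}
\end{equation}
locally uniformly in $\re\lambda>-\beta$. It is analytic in $\lambda$ and real for real $\lambda$, and it spans the solutions in $e^{\eta x}L^2(-\infty,0)$. For this solution we define
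\begin{equation}
D(\xi,\lambda)=(\chi Z-YR)(\xi,\lambda),\qquad \xi\le0 . \label{evans}
\end{equation}
Let $\mathcal A_\xi$ be the operator $\mathcal A$ with $V$ replaced by the even function $V_\xi(x)=V(\xi-|x|)$. In particular $\mathcal A_0=\mathcal A$.

\begin{lemma}\label{lem-evans}
Let $\re\lambda>-\beta$.

(a) $\lambda$ is an eigenvalue of $\mathcal A_\xi$ if and only if $D(\xi,\lambda)=0$. Its algebraic multiplicity is at most the order of this zero.

(b) If $\re\lambda>0$, a growing mode with exponent $\lambda$ exists if and only if $D(0,\lambda)=0$. It is then unique up to a constant factor.

(c) As $\xi\to-\infty$, $e^{-2\nu\xi}D(\xi,\lambda)$ converges locally uniformly to a function without zeros.
\end{lemma}

\begin{proof}
In this proof $X$ denotes the solution for the potential $V_\xi$ that equals $X(\xi+x,\lambda)$ for $x\le0$. Its reflection $\tilde X(x)=(\chi,-Z,Y,-R)(-x)$ solves the same system with $-\lambda$ in place of $\lambda$. Differentiation shows that
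\[
\Omega(X^\sharp)=\tilde\chi Z^\sharp-\tilde Z\chi^\sharp-\tilde YR^\sharp+\tilde RY^\sharp
\]
is constant in $x$ for every solution $X^\sharp$ with parameter $\lambda$. The solutions in $e^{\eta x}L^2(0,\infty)$ form a space of dimension three. The nonzero functional $\Omega$ vanishes on this space because $\tilde X=O(e^{-x\re\nu})$ at $+\infty$. So this space is $\ker\Omega$. Evaluating at $x=0$ gives $\Omega(X)=2D(\xi,\lambda)$, which proves the first claim of (a).

Each eigenspace has dimension one. A Jordan chain of length $k$ at $\lambda_0$ gives a polynomial $X^\sharp(\lambda)$ with values in $e^{\eta x}L^2$, equal to $X$ at $\lambda_0$, which solves the system up to an error $O(|\lambda-\lambda_0|^k)$. Variation of constants on $x\le0$ gives $X^\sharp=(1+o(1))X+O(|\lambda-\lambda_0|^k)$ at $x=0$, with a scalar factor $1+o(1)$. Integrating $\partial_x\Omega(X^\sharp)$ over $x\ge0$ gives $\Omega(X^\sharp)=O(|\lambda-\lambda_0|^k)$ at $x=0$. So $D$ vanishes to order at least $k$.

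For $\re\lambda>0$ no exponent has real part in $[0,\eta]$. So the solutions in $L^2$ and in $e^{\eta x}L^2$ are the same, and (b) follows. The limit in (c) exists by (\ref{jost}). It is nonzero by the argument for (a) applied to the constant potential $c^{-2}$, since $e^{\nu x}\notin e^{\eta x}L^2(0,\infty)$.
\end{proof}

\subsection{Expansion near $\lambda=0$}

The last formula of the next lemma is, up to normalization, that of Pego and Weinstein \cite{PW92}.

\begin{lemma}\label{lem-zero}
After multiplying $X$ by $Ce^{k\lambda}$ with suitable real constants $C\neq0$ and $k$, we have
\begin{gather*}
D(\xi,0)=\phi(\xi)\phi'(\xi),\qquad
\partial_\lambda D(\xi,0)=2u_c(\xi)^2\ \text{ if }\phi'(\xi)=0,\\
D(0,\lambda)=\frac12\frac{dP}{dc}\lambda^2+O(\lambda^3).
\end{gather*}
\end{lemma}

\begin{proof}
Write $X=X_0+\lambda X_1+\lambda^2X_2+\cdots$. The vector $(u_c,\phi,F,\phi)$ solves (\ref{system}) at $\lambda=0$, so we can choose $C$ to make it equal to $X_0$. This gives the first formula.

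Since $(Z-R)'=\lambda R$, the terms of order $\lambda$ satisfy
\[
Z_1=R_1+u_c,\qquad Y_1=\chi_1-R_1'-\phi,\qquad Y_1'=VR_1-F .
\]
Hence $\mathcal L_0R_1=-2F$. By (\ref{profile}), the even function $\Lambda=c\,\partial_cu_c$ solves the same equation. So $R_1-\Lambda$ is a multiple of $\phi$, and we choose $k$ to make $R_1=\Lambda$.

Next, (\ref{system}) implies
\begin{equation}
(u_cZ-FR-\phi S)'=\lambda(FR-\phi Y). \label{melnikov}
\end{equation}
At order $\lambda$ the right side vanishes, so
\begin{equation}
\phi S_1=u_cZ_1-FR_1=u_c^2+\phi'R_1. \label{first-order}
\end{equation}
Therefore $\partial_\lambda D(\xi,0)=u_cZ_1-FR_1+\phi S_1$ equals $2u_c^2$ where $\phi'=0$, and it vanishes at $\xi=0$.

Finally, $Y_1(0)=\chi_1(0)$. By (\ref{melnikov}) at order $\lambda^2$, the coefficient of $\lambda^2$ in $D(0,\lambda)$ is
\[
\int_{-\infty}^0(F\Lambda-\phi Y_1)\,dx+u_c(0)\chi_1(0)
=\int_{-\infty}^0\big(2u_c\Lambda+2\phi\Lambda'+u_c^2+\phi^2\big)dx=\frac12\frac{dP}{dc}.
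\]
Here we integrated $\phi\chi_1$ and $\phi'\Lambda$ by parts, using $\chi_1'=\Lambda+u_c$.
\end{proof}

\subsection{A weighted energy estimate}

Let $f$ be convex. Then $V_\xi\ge c^{-2}$, and $V_\xi$ is nondecreasing for $x\le0$. Put $g(x)=1/V_\xi(\min\{x,0\})$. Both $g$ and $gV_\xi$ are nonincreasing on $\mathbf R$. For $U=(R,Z)$ define
\[
\|U\|_\xi^2=\int\theta\left(V_\xi|R|^2+|Z|^2+|Z'|^2\right)dx,\qquad\theta=e^{-2\eta x}g .
\]
These norms are equivalent to that of $\mathcal X$, uniformly in $\xi\le0$.

\begin{lemma}\label{lem-energy}
There are $C,\delta>0$, independent of $\xi\le0$, such that for $U$ in the domain of $\mathcal A_\xi$
\begin{equation}
\re(\mathcal A_\xi U,U)_\xi\le-\frac\beta2\|U\|_\xi^2+C\|e^{-\delta|x|-\eta x}Z\|_{L^2}^2 . \label{energy}
\end{equation}
Moreover, the zeros of $D(\xi,\cdot)$ in $\re\lambda\ge0$ are bounded uniformly in $\xi$.
\end{lemma}

\begin{proof}
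Let $G=(1-\partial_x^2)^{-1}(V_\xi R)$, $r=e^{-\eta x}R$ and $\zeta=e^{-\eta x}Z$. Let $B$ be convolution with $\frac12e^{-|x|-\eta x}$. It has norm at most $(1-\eta^2)^{-1}$ on $L^2$, and $e^{-\eta x}G=B(V_\xi r)$. Integrating by parts and using $G''=G-V_\xi R$, we get
\begin{align*}
2\re(\mathcal A_\xi U,U)_\xi
&=\int(\theta V_\xi)'|R|^2+\theta'\left(|Z|^2+|Z'|^2-2\re\bar ZG\right)dx\\
&\le-2\eta\|U\|_\xi^2+\re\int(4\eta g-2g')\,\bar\zeta\,B(V_\xi r)\,dx .
\end{align*}

Below, $\delta>0$ is small and may decrease from line to line. The function $g$ is monotone and converges exponentially, so $\int e^{\delta|x|}|g'|\,dx\le C$. The term with $g'$ is thus at most $C\|U\|_\xi\|e^{-\delta|x|}\zeta\|_{L^\infty}$. For the term with $g$, write
\[
g^{1/2}B\,(V_\xi/g)^{1/2}=c^{-1}B+B_1 .
\]
Since $g$ and $V_\xi$ converge exponentially at both ends, and $V_\xi\to c^{-2}$, the kernel of $B_1$ is bounded by $Ce^{-\delta|x|-\delta|x-y|}$. So $B_1$ contributes another error of the same form. The contribution of $c^{-1}B$ is at most
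\[
\frac{4\eta}{c(1-\eta^2)}\|g^{1/2}\zeta\|_{L^2}\|(gV_\xi)^{1/2}r\|_{L^2}\le2(\eta-\beta)\|U\|_\xi^2 .
\]
Now (\ref{energy}) follows from $\|e^{-\delta|x|}\zeta\|_{L^\infty}\le\varepsilon\|U\|_\xi+C_\varepsilon\|e^{-\delta|x|}\zeta\|_{L^2}$.

If $\mathcal A_\xi U=\lambda U$ with $\re\lambda\ge0$, then (\ref{energy}) gives $\|U\|_\xi\le C\|\zeta\|_{L^2}$. The equation $\lambda Z=G'-Z'$ gives $|\lambda|\,\|\zeta\|_{L^2}\le C\|U\|_\xi$. So $|\lambda|\le C$, and Lemma \ref{lem-evans}(a) completes the proof.
\end{proof}

\section{Absence of imaginary zeros}

This section contains the central argument.

\begin{proposition}\label{prop-axis}
Let $f$ be convex. Then $D(\xi,i\omega)\ne0$ for all $\xi\le0$ and all real $\omega\ne0$.
\end{proposition}

By conjugation we may assume $\omega>0$. Throughout the section $x\le0$ and $X=X(x,i\omega)$. Convexity gives $V>0$ and $V'\ge0$. For $x<0$ the function $\mu=\phi'/\phi$ satisfies
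\begin{equation}
\mu'=1-V-\mu^2,\qquad\mu(-\infty)=\kappa,\qquad\lim_{x\to0}x\mu(x)=1,\qquad\mu<1 . \label{mu}
\end{equation}
The last inequality holds because $\big(e^x(\phi-\phi')\big)'=e^xV\phi>0$.

\subsection{Quadratic identities}

Let $T=\partial_x+i\omega$ and $w=(Z-R)/(i\omega)$. Then
\[
w'=R,\qquad Tw=\chi'=Z,\qquad TR=Z'=S=\chi-Y,\qquad TY=VR .
\]
For complex functions we write $\ip pq=\re(\bar pq)$ and $[p,q]=\im(\bar pq)$. The product rule can be used with either derivative:
\[
(\bar pq)'=\overline{p'}q+\bar pq'=\overline{Tp}\,q+\bar p\,Tq .
\]
Define
\begin{align*}
A&=\tfrac12(|w|^2)'=\ip wR=\ip wZ, &
H&=2\ip w\chi-|w|^2-|R|^2-|Y|^2/V,\\
j&=[\chi,Z], &
K&=|Z|^2-|\chi|^2+2\ip wY .
\end{align*}

\begin{lemma}\label{lem-identities}
We have $j=[Y,R]$, $\ j'=[Y,\chi]$, $\ H\ge0$, and $K=2\int_{-\infty}^xVA$.
\end{lemma}

\begin{proof}
Both $[\chi,Z]'=[\chi,S]$ and $[Y,R]'=[Y,S]$ equal $[Y,\chi]$. Also
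\begin{align*}
H'&=2\ip R\chi+2A-2A-2\ip RS-2\ip YR+\frac{V'}{V^2}|Y|^2=\frac{V'}{V^2}|Y|^2\ge0,\\
K'&=2\ip ZS-2\ip\chi Z+2\ip ZY+2VA=2VA .
\end{align*}
All these quantities vanish at $-\infty$.
\end{proof}

At a given point where $w\ne0$, we may multiply $X$ by a complex constant so that $w=1$ there. With this \emph{normalization} we write
\[
R=a+i\alpha,\quad Z=a+iz,\quad z=\alpha+\omega,\quad\chi=\chi_1+i\chi_2,\quad Y=Y_1+iY_2 .
\]
In this section the subscripts denote real and imaginary parts. At that point $A=a$, and Lemma \ref{lem-identities} gives
\begin{gather}
j=z\chi_1-a\chi_2=\alpha Y_1-aY_2,\qquad [R,\chi]=\omega\chi_1-j, \label{flux}\\
2\chi_1\ge1+a^2+\alpha^2+|Y|^2/V . \label{H}
\end{gather}

\subsection{Monotonicity of $|w|$}

\begin{lemma}\label{lem-A}
$A>0$ on $(-\infty,0]$.
\end{lemma}

\begin{proof}
\emph{Step 1: two Riccati equations.} Where $A>0$, define
\[
s=\frac{\ip wS}A,\qquad n=-\frac{\ip wY}A .
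\]
These ratios are not changed by the normalization. We have
\[
A'=\ip ZR+\ip wS,\quad\ip w\chi'=\ip R\chi+A,\quad\ip wY'=\ip ZY+VA .
\]
At a normalized point $as=\chi_1-Y_1$ and $an=-Y_1$, so
\begin{align*}
a^2s'&=\alpha(a\chi_2-z\chi_1)+z(\alpha Y_1-aY_2)+a^2(1-V-s^2),\\
a^2n'&=z(\alpha Y_1-aY_2)-a^2(V+n^2)-an\chi_1 .
\end{align*}
By (\ref{flux}), this means
\begin{equation}
s'=1-V-s^2+\frac{\omega j}{a^2},\qquad
n'=\frac{zj}{a^2}-(V+n^2)-\frac{\chi_1}a\,n . \label{riccati}
\end{equation}

\emph{Step 2: near $-\infty$ we have}
\begin{equation}
A>0,\qquad j>0,\qquad s>\mu,\qquad n<1-\mu . \label{cone}
\end{equation}
By (\ref{jost}), it suffices to check these strict inequalities for the exponential solution of the system with $V=c^{-2}$, with $\mu=\kappa$. The identities above apply to this solution as well. When $w=1$, it has $R=\nu$, $\chi=1+i\omega/\nu$ and $Y=c^{-2}/\chi$.

Thus $a=\re\nu>0$ and $\chi_2=\omega a/|\nu|^2>0$, while $\chi_1>0$ by (\ref{H}). So $Y_1>0>Y_2$. This gives $n<0$ and $2aj=j'=[Y,\chi]>0$. Since $j=\alpha|\chi|^2$, we get $\alpha>0$, and hence $|\chi|>1$. Therefore $\chi_1>Y_1$, that is, $s>0$. As $s$ is constant, (\ref{riccati}) gives $s^2>\kappa^2$. So $s>\kappa$.

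\emph{Step 3: the inequalities (\ref{cone}) persist as long as $A>0$.} Let $(-\infty,x_1)$, with $x_1\le0$, be the maximal such interval on which $A>0$. On $(-\infty,x_1]$ we have $w\neq0$, and $K>0$ by Lemma \ref{lem-identities}.

Normalize at a point $x<x_1$, and put $d=\chi_1-a$ and $N=V+n^2$. By (\ref{H}), $2d\ge\alpha^2+Y_2^2/V\ge0$. Since $j=-a(\alpha n+Y_2)$, the Cauchy--Schwarz inequality gives
\begin{equation}
j^2\le2a^2Nd . \label{upper}
\end{equation}
From $K>0$ and $\chi_1\ge a>0$ we get $\chi_2^2<z^2-2an$. Hence $z\chi_2\le\frac12(z^2+\chi_2^2)<z^2-an$. By (\ref{flux}),
\begin{equation}
zj=z^2\chi_1-az\chi_2>z^2d+a^2n . \label{lower}
\end{equation}

Suppose that $j$ has a first zero in $(-\infty,x_1)$. There $n<0$ by (\ref{lower}), and $[Y,R]=0$ forces $Y=-nR$. So $j'=-n[R,\chi]=-n\omega\chi_1>0$, which is impossible at a first zero. Thus $j>0$. By (\ref{riccati}) and (\ref{mu}), $s'>\mu'$ wherever $s=\mu$. Hence $s>\mu$ on $(-\infty,x_1)$.

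Suppose now that $n=1-\mu$ at some point of $(-\infty,x_1)$. Then $n>0$ by (\ref{mu}). By (\ref{upper}) and (\ref{lower}), the number $t=zj/a^2$ satisfies
\[
t>n,\qquad t^2<2N(t-n).
\]
So $t<2N$, and then $t<2N-2Nn/t<2N-n$. Using $\chi_1\ge a$ in (\ref{riccati}), we obtain
\[
n'<N-2n=\mu^2+V-1=(1-\mu)' .
\]
So there is no first such point, and $n<1-\mu$ on $(-\infty,x_1)$.

\emph{Step 4: $A(x_1)>0$.} Suppose that $A(x_1)=0$, and normalize at $x_1$. Then $a=0$ and
\[
A'(x_1)=\alpha z+\chi_1-Y_1\le0,\qquad z\chi_1=\alpha Y_1=j\ge0 .
\]
If $z=0$, then $\alpha=-\omega$ and $Y_1=0$, so $K=-|\chi|^2<0$, which is false. Hence $z>0$, $\alpha\ne0$ and $Y_1=z\chi_1/\alpha$.

By Step 3, $\ip wS>\mu A$ and $\ip wY>(\mu-1)A$ for $x<x_1$. As $x\to x_1$, the product $\mu A$ tends to $0$ if $x_1<0$, and to $A'(0)$ if $x_1=0$. In both cases the limit is at least $A'(x_1)$. Therefore
\[
\chi_1-Y_1\ge A'(x_1),\qquad Y_1\ge A'(x_1).
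\]
The first inequality gives $\alpha<0$. The second gives $2z\chi_1/\alpha\ge\alpha z+\chi_1>\alpha z$, and so $2\chi_1<\alpha^2$. This contradicts (\ref{H}). Thus $A(x_1)>0$, and by maximality $x_1=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-axis}}

We need the signs of two more quantities. Let
\[
\Delta=|Z|^2-|R|^2,\qquad\Sigma=\ip\chi Z+\ip YR,\qquad M=\phi\left(|\chi|^2-|Y|^2\right)-\phi'\Sigma .
\]

\begin{lemma}\label{lem-signs}
On $(-\infty,0]$ we have $\Delta>0$. Moreover, $\Delta'>0$ where $\phi'>0$, and $M>0$ where $\phi'\le0$.
\end{lemma}

\begin{proof}
We have $\Delta'=2\ip{Z-R}S=2\omega[w,S]$ and
\[
[w,S]'=[R,\chi]+[w,Z]-[Z,Y]-V[w,R].
\]
By Lemma \ref{lem-A} we may normalize at any point. Then $\Delta=\omega(\omega+2\alpha)$, and (\ref{flux}) gives $[w,S]'=\omega(\chi_1+Y_1)+z-V\alpha$. Hence, by (\ref{H}),
\[
\Delta''-(1-V)\Delta=\omega^2(2\chi_1+2Y_1+1+V)\ge\omega^2\left(2+\frac{|Y+V|^2}V\right)>0 .
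\]
So $\phi\Delta'-\phi'\Delta$ increases from $0$, and it is positive on $(-\infty,0]$. At $x=0$ this says $\Delta(0)>0$. For $x<0$ it says that $\Delta/\phi$ is increasing. Since $\re\nu\ge\kappa$, this quotient vanishes at $-\infty$. The claims about $\Delta$ and $\Delta'$ follow.

Next let $\Gamma=\ip\chi Z-\ip YR-\mu|R|^2$ and $E=\int_{-\infty}^x\Delta>0$. From
\[
\ip\chi Z'=|Z|^2+\ip\chi S,\qquad\ip YR'=V|R|^2+\ip YS
\]
and (\ref{mu}), we find
\[
\Gamma'=\Delta+|S-\mu R|^2,\qquad\Sigma'=|Z|^2+V|R|^2+|\chi|^2-|Y|^2 .
\]
Thus $\Gamma\ge E$ for $x<0$. Since $(|\chi|^2-|Y|^2)'=2\ip\chi Z-2V\ip YR$, we also get
\[
M'=(1+V)\phi\,\Gamma-\phi'\Delta .
\]
Therefore
\[
(M+\phi'E)'=(1+V)\phi\,\Gamma+(1-V)\phi E\ge2\phi E>0\quad\text{for }x<0 .
\]
So $M>-\phi'E$ on $(-\infty,0]$, which proves the last claim.
\end{proof}

\medskip

\begin{proof}[Proof of Proposition \ref{prop-axis}]
Suppose that $\chi Z=YR$ at $\xi$. By Lemma \ref{lem-A}, $R\ne0$ there. With $\tau=Z/R$ we have
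\[
Z=\tau R,\qquad Y=\tau\chi,\qquad\im\tau=\frac{\omega A}{|R|^2}>0 .
\]
The identity $[\chi,Z]=[Y,R]$ now reads $2\im\tau\,\ip\chi R=0$. So $\ip\chi R=0$, and therefore
\[
\Sigma=2\re\tau\,\ip\chi R=0,\qquad\Delta'=2\ip{Z-R}S=-2|\tau-1|^2\ip R\chi=0 .
\]
Since $\Delta>0$, we have $|\tau|>1$, and thus $M=\phi(1-|\tau|^2)|\chi|^2\le0$. We have obtained both $\Delta'(\xi)=0$ and $M(\xi)\le0$. This contradicts Lemma \ref{lem-signs}, whatever the sign of $\phi'(\xi)$.
\end{proof}

\section{Counting the growing modes}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We have $\phi'=u_c\big(\kappa^2-c^{-2}f(u_c)/u_c\big)$. By convexity, $f(u)/u$ is nondecreasing, and it is strictly increasing where it is positive. So there is $\xi_*<0$ such that $\phi'>0$ on $(-\infty,\xi_*)$ and $\phi'<0$ on $(\xi_*,0]$.

Let $\mathcal N(\xi)$ be the number of zeros of $D(\xi,\cdot)$ in $\re\lambda>0$, counted with multiplicity. By Lemma \ref{lem-energy} these zeros stay in a fixed half disk. By Proposition \ref{prop-axis} and Lemma \ref{lem-zero}, there is no zero on the imaginary axis unless $\xi=\xi_*$ or $\xi=0$. In these two cases the only such zero is $\lambda=0$. So $\mathcal N$ is constant on $(-\infty,\xi_*)$ and on $(\xi_*,0)$. On the first interval $\mathcal N=0$, by Lemma \ref{lem-evans}(c).

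At $\xi_*$ the zero $\lambda=0$ is simple, with $\partial_\lambda D>0$. As $\xi$ increases through $\xi_*$, the value $D(\xi,0)$ changes from positive to negative. So this zero crosses into the right half plane, and
\begin{equation}
\mathcal N(\xi)=1\quad\text{for }\xi_*<\xi<0 . \label{count}
\end{equation}
Denote the zero by $\lambda(\xi)$. It is real, since nonreal zeros come in conjugate pairs.

It remains to let $\xi\to0$. By Lemmas \ref{lem-zero} and \ref{lem-energy}, $D(0,\lambda)=D_k\lambda^k+O(\lambda^{k+1})$ with $k\ge2$ and a real $D_k\ne0$. Since $\partial_\xi D(0,0)=\phi'(0)^2>0$, we have
\begin{equation}
D(\xi,\lambda)=D_k\lambda^k(1+o(1))-|\xi|\,\phi'(0)^2(1+o(1))\quad\text{as }(\xi,\lambda)\to(0,0). \label{unfold}
\end{equation}
Hence $|\xi|^{-1}D(\xi,|\xi|^{1/k}\zeta)\to D_k\zeta^k-\phi'(0)^2$, locally uniformly in $\zeta$. There are three cases.

If $D_k>0$, the limit polynomial has a positive root. By (\ref{count}) and Hurwitz's theorem, $\lambda(\xi)\to0$, and $D(0,\cdot)$ has no zero in $\re\lambda>0$.

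If $D_k<0$ and $k\ge3$, the limit polynomial has two roots with arguments $\pm\pi/k$. Both lie in the right half plane, contrary to (\ref{count}). So this case does not occur.

If $D_k<0$ and $k=2$, then (\ref{unfold}) shows that $D(\xi,\lambda)<0$ for small real $\lambda$ and small $\xi<0$. So $\lambda(\xi)$ stays away from $0$, and it has a positive limit point, which is a zero of $D(0,\cdot)$. By (\ref{count}) and Hurwitz's theorem, this zero is simple and is the only one in $\re\lambda>0$.

By Lemma \ref{lem-zero}, the third case occurs exactly when $dP/dc<0$. The theorem now follows from Lemma \ref{lem-evans}(b).
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor-power}]
Here $u_c(x)=(c^2-1)^{1/(p-1)}Q(\kappa x)$, where $Q''=Q-Q^p$ and $\int Q'^2=\frac{p-1}{p+3}\int Q^2$. Thus, for a constant $C_p>0$,
\[
P(c)=C_p\,(c^2-1)^{\frac{5-p}{2(p-1)}}\left(2(p+1)c^2-(p-1)\right).
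\]
Its derivative has the sign of $2(p+1)c^2-3(p-1)$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm-decay}]
The claims about eigenvalues follow from Lemma \ref{lem-evans}(a), Proposition \ref{prop-axis} and the proof of Theorem \ref{thm-main}.

The operator $\mathcal A$ is a bounded perturbation of $-\partial_x$, so it generates a $C_0$ group on $\mathcal X$. The last term of (\ref{energy}), for $\xi=0$, equals $(\mathcal KU,U)_0$ with a compact operator $\mathcal K$. Thus $\|e^{t(\mathcal A-\mathcal K)}\|_0\le e^{-\beta t/2}$ for $t\ge0$. By Duhamel's formula, $e^{t\mathcal A}-e^{t(\mathcal A-\mathcal K)}$ is compact. So the semigroup $e^{t\mathcal A}$ is quasi-compact. For such a semigroup, the spectrum of the generator in $\re\lambda\ge0$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the semigroup decays exponentially on the kernel of their spectral projection $\Pi$ \cite[Theorem V.3.7]{EN}.

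If $dP/dc>0$, the only such eigenvalue is $0$. Its multiplicity is at most two by Lemmas \ref{lem-evans} and \ref{lem-zero}. Since $\mathcal A(\phi,\phi)=0$ and $\mathcal A(\Lambda,\Lambda+u_c)=(\phi,\phi)$, these two vectors span the range of $\Pi$. In the original variables they are multiples of $\partial_x(u_c,-cu_c)$ and $\partial_c(u_c,-cu_c)$.
\end{proof}

\section{Oscillatory instability without convexity}

The waves of Theorem \ref{thm-example} have a long flat top. Sandstede and Scheel \cite{SS} showed that eigenvalues of such pulses generically accumulate on the absolute spectrum of the plateau state. We give a direct proof for our example. It uses a normal family argument of the kind applied by Sokal \cite{Sokal} to limits of zeros.

\medskip

\begin{proof}[Proof of Theorem \ref{thm-example}]
\emph{Step 1: the waves.} For $1<c<2$, integration of (\ref{profile}) gives
\[
u_c^2=\frac{4(c^2-1)}{1+\varepsilon\cosh2\kappa x}<12,\qquad\varepsilon=\sqrt{\frac{4-c^2}3}.
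\]
Define $l$ by $\varepsilon e^{2\kappa l}=2$, and let $y=x+l$. The crest is at $y=l$, and the denominator equals $1+e^{-2\kappa y}+\frac\varepsilon2e^{2\kappa(y-l)}$. As $c\to2$, we have $l\to\infty$, and $u_c$ converges to the front $u_*$ given by $u_*^2=12/(1+e^{-\sqrt3y})$. In particular $P(c)\to\infty$, so $dP/dc>0$ along a sequence $c\to2$.

The potential $V_*=(1+f'(u_*))/4$ tends exponentially to $1/4$ at $-\infty$ and to $-2$ at $+\infty$. Since $(2-c)l\to0$, the explicit formulas give
\begin{equation}
\int_{-\infty}^l\left|(V-c^{-2})-(V_*-\tfrac14)\right|dy\to0 . \label{L1}
\end{equation}
Let $X_c$ and $X_*$ be the solutions of (\ref{system}) for $V$ and $V_*$, normalized by (\ref{jost}) in the variable $y$. Let $D_c(\lambda)$ be $\chi Z-YR$ evaluated on $X_c$ at $y=l$. By Lemma \ref{lem-evans}(b), it suffices to find a zero of $D_c$ in the open first quadrant $\mathcal Q$.

\emph{Step 2: growth of $D_c$ for small $\lambda$.} For $V=-2$, the exponents of (\ref{system}) solve
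\begin{equation}
(\nu+\lambda)^2(\nu^2-1)=2\nu^2 . \label{plateau}
\end{equation}
At $\lambda=0$ they are $0,0,\pm\sqrt3$. For small $\lambda$, let $\rho(\lambda)$ be the root near $\sqrt3$. Let $\mathbf e(\lambda)$ be an analytic eigenvector for it, with $\mathbf e(0)=(1,\sqrt3,-2,\sqrt3)$. The root $\rho$ is simple and has the largest real part. So variation of constants, Gronwall's inequality and (\ref{L1}) give an analytic function $\gamma$ such that
\[
\lim_{c\to2}e^{-\rho l}X_c(l,\lambda)=\lim_{y\to\infty}e^{-\rho y}X_*(y,\lambda)=\gamma(\lambda)\mathbf e(\lambda),
\]
uniformly for small $\lambda$.

We claim that $\gamma\not\equiv0$. Otherwise, since $X_*(\cdot,0)$ is bounded, Cauchy's estimate gives $\partial_\lambda X_*(y,0)=o(e^{\sqrt3y})$. The identity (\ref{first-order}) uses only the profile equation and the decay at $-\infty$, so it holds for the front. As $u_*'$ and $u_*''$ are $O(e^{-\sqrt3y})$, it would give $u_*^2\to0$ at $+\infty$, which is false.

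The form $\chi Z-YR$ takes the value $3\sqrt3$ on $\mathbf e(0)$. We conclude that
\begin{equation}
h_c(\lambda):=\frac1{2l}\log|D_c(\lambda)|\to\re\rho(\lambda)\quad\text{for all small }\lambda\ne0 . \label{growth}
\end{equation}

\emph{Step 3: a branch point.} Suppose that $D_c$ has no zero in $\mathcal Q$ along a sequence $c\to2$. Then the functions $h_c$ are harmonic in $\mathcal Q$. They are locally uniformly bounded above, by Gronwall's inequality. By (\ref{growth}) and Harnack's theorem, a subsequence converges to a harmonic function that equals $\re\rho$ near $0$. Since $\mathcal Q$ is simply connected, $\rho$ extends analytically to all of $\mathcal Q$.

For $\re q>0$, the functions
\[
\nu(q)=q^{-1}(q^2+2)^{1/2},\qquad\lambda(q)=(1-q^{-1})(q^2+2)^{1/2}
\]
solve (\ref{plateau}). So $\rho(\lambda(q))=\nu(q)$ near $q=1$. Let $q=re^{i\vartheta}$ move from $1$ along the unit circle to $e^{i\pi/3}$, and then radially to $q_0=2^{1/3}e^{i\pi/3}$. On this path $1\le r<\sqrt2$. Hence, apart from the starting point,
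\[
0<\arg(1-q^{-1})\le\frac{\pi-\vartheta}2,\qquad0<\arg(q^2+2)<\vartheta .
\]
So $\lambda(q)\in\mathcal Q$, and the identity $\rho(\lambda(q))=\nu(q)$ continues to a neighborhood of $q_0$. But
\[
\lambda'(q)=\frac{1+2q^{-3}}{\nu(q)},\qquad\nu'(q)=-\frac2{q^3\nu(q)} .
\]
Thus $\lambda'(q_0)=0$ and $\nu'(q_0)\ne0$, which contradicts the chain rule.
\end{proof}

\section{Discussions}

\begin{center}
\textit{(a) About the convexity assumption}
\end{center}

Section 3 uses convexity only through $V>0$ and $V'\ge0$ on the half line, and it needs the second property only for $H\ge0$. In Theorem \ref{thm-example} both properties fail, since $1+f'(u_c)$ is negative on the plateau. We do not know whether oscillatory modes can occur for a nonconvex $f$ with $1+f'>0$.

\begin{center}
\textit{(b) Some future problems}
\end{center}

(i) Our proof relies on the system of differential equations (\ref{system}). For RBou type equations with nonlocal $\mathcal M$, convex $f$ and $n^-(\mathcal L_0)=1$, we do not know when the criterion of \cite{Lin} is necessary.

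(ii) For Fermi--Pasta--Ulam lattices \cite{FP} and the Benney--Luke equation \cite{MPQ}, decay estimates like that of Theorem \ref{thm-decay} lead to nonlinear stability. For (\ref{RBou}) there is an additional difficulty: the energy does not control $\|u\|_{L^\infty}$ (see \cite{MM}). Nonlinear stability is not proved here.

\end{document}
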